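# Saddlepoint approximation for log-concave distributions: sharp dependence on the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\bar Y$ be the mean of $n$ i.i.d. log-concave vectors in $\mathbb R^d$, where $n\ge C\sqrt d$. We prove that the saddlepoint approximation to the density of $\bar Y$ is correct up to a factor $e^{O(d/n)}$, with a universal constant, at every point of the support. The best previous error bound was $O(d^2/n)$. We also prove that the Kim–Kim formula for $\mathbb E[\bar X\mid\bar Y=a]$ has error $O(d/n^2)$, and that the conditional $r^*$ approximation has error $O(d/n^{3/2})$. These two approximations therefore remain valid when the dimension far exceeds the sample size. All three rates are optimal.

## 1. Introduction

Throughout, $c,C$ and the constants in $O(\cdot)$ are positive and universal. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{HS}$ is the Hilbert–Schmidt norm. We write $\|\cdot\|_p$ for $L^p$ norms.

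Let $Y_1,Y_2,\dots$ be i.i.d. with law $\mu$ and log-concave density $f$ on $\mathbb R^d$. Let $\Omega$ be the interior of the support, and let $K(\theta)=\log\mathbb Ee^{\theta\cdot Y_1}$. The domain of $K$ is open, because integrable log-concave functions have exponential tails. Hence each $a\in\Omega$ has a unique saddlepoint $\theta(a)$ with $\nabla K(\theta(a))=a$. With $\theta=\theta(a)$, put
$$K^*(a)=\theta\cdot a-K(\theta),\qquad \Sigma(a)=\nabla^2K(\theta),\qquad \mu_a(dy)=e^{\theta\cdot y-K(\theta)}\mu(dy).$$
Let $f_n$ be the density of $\bar Y=n^{-1}\sum_{i\le n}Y_i$. Daniels' approximation [8] and its logarithmic error are
$$\hat f_n(a)=\Big(\frac n{2\pi}\Big)^{d/2}\frac{e^{-nK^*(a)}}{\sqrt{\det\Sigma(a)}},\qquad R_n(a)=\log\frac{f_n(a)}{\hat f_n(a)}.$$

### 1.1 Previous results

Kim and Kim [15] derived saddlepoint expansions of $\mathbb E[\bar X\mid\bar Y=a]$ for fixed $d$, and of $\mathbb E[\bar X\mid\bar Y\ge a]$ for $d\le2$. Their remainders depend in an unspecified way on the law, on $a$ and on $d$. For log-concave laws in fixed dimension, uniformity of saddlepoint approximations in $a$ was studied by Jensen [11].

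The best results I know in growing dimension are the following.

- Tang and Reid [21] proved $R_n=O(d^4/n)$, and $O(d^3/n)$ under further assumptions.
- Katsevich [13] proved $R_n=O(d^2/n)$, up to exponentially small terms, when $d^2/n$ is small. His class includes isotropic log-concave laws.
- For real Laplace integrals, Katsevich and Katsevich [14] obtained higher-order expansions valid up to $d=n^{1-\delta}$.
- Tang and Reid [20] analysed $r^*$ for $d=O(n^\alpha)$ with $\alpha<1/2$. Sartori [18] allows many more nuisance parameters, but only in models with independent strata.

The rate $d/n$ is known for averaged distances in the central limit theorem [7, 22]. Such bounds do not control $R_n$, which concerns the density of a tilted sum at its mean. In high dimension the mean is a very atypical point.

### 1.2 New results

**Theorem 1 (density).** If $n\ge C\sqrt d$, then for every $a\in\Omega$, with $\Sigma=\Sigma(a)$,
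$$|R_n(a)|\le C\frac dn,\qquad |\Sigma^{1/2}\nabla R_n(a)|\le C\frac dn,\tag{1.1}$$
$$\Big\|\tfrac1n\Sigma^{1/2}\big(-\nabla^2\log f_n(a)\big)\Sigma^{1/2}-I\Big\|_{HS}\le C\frac{\sqrt d}{n}.\tag{1.2}$$

Next let $(X_i,Y_i)$ be i.i.d. copies of $(X,Y)$, where $Y\sim\mu$ and $X$ is any integrable real variable. Let $\mathbb E_a$ denote expectation under the joint law tilted by $e^{\theta(a)\cdot Y}$. Put
$$Z=\Sigma(a)^{-1/2}(Y-a),\qquad \tau=\mathbb E_a[Z|Z|^2],\qquad Q_a=|Z|^2-d-\tau\cdot Z .$$

**Theorem 2 (conditional expectations).** Let $n\ge C\sqrt d$ and $a\in\Omega$. Let $w$ be the density, with respect to $\mu_a$, of the law of $Y_1$ given $\bar Y=a$. Then
$$\|w-1\|_{L^2(\mu_a)}\le C\frac{\sqrt d}n,\qquad \Big\|w-1+\frac{Q_a}{2n}\Big\|_{L^2(\mu_a)}\le C\frac d{n^2}.\tag{1.3}$$
Consequently, if $\sigma_a^2=\operatorname{Var}_aX$ is finite and $M_n(a)=\mathbb E_aX-\frac1{2n}\mathbb E_a[XQ_a]$, then
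$$\big|\mathbb E[\bar X\mid\bar Y=a]-M_n(a)\big|\le C\sigma_a\frac d{n^2}.\tag{1.4}$$

In the notation of [15], $\mathbb E_aX=\mathcal K_\gamma(\theta(a))$, and $M_n$ is their expansion through order $1/n$. For $d=1$ it reads
$$M_n=\mathcal K_\gamma+\frac1{2n}\Big(\frac{K'''\mathcal K_\gamma'}{(K'')^2}-\frac{\mathcal K_\gamma''}{K''}\Big).$$

Suppose $k$ divides $n$ and $n/k\ge C\sqrt d$. Applying (1.3) to sums of $k$ summands shows that the conditional law of $(Y_1,\dots,Y_k)$ has $\chi^2$-divergence at most $Cdk^2/n^2$ from $\mu_a^{\otimes k}$. This is a high-dimensional form of the Diaconis–Freedman theorem [9].

Because the bounds hold on all of $\Omega$, they can be integrated over any event. This includes $\{\bar Y\ge a\}$ for $d>2$, however rare that event is.

**Corollary 3.** Let $n\ge\max(d,C\sqrt d)$, and let $S\subset\Omega$ have positive measure. Then $\mathbb P(\bar Y\in S)=e^{O(d/n)}\int_S\hat f_n$. Let $\hat\pi$ be the probability measure proportional to $\hat f_n1_S$, and let $\bar M=\int M_n\,d\hat\pi$. If the integrals below are finite, then
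$$\big|\mathbb E[\bar X\mid\bar Y\in S]-\bar M\big|\le C\frac dn\int|M_n-\bar M|\,d\hat\pi+C\frac d{n^2}\int\sigma_a\,d\hat\pi .$$

Finally write $Y=(T,N)\in\mathbb R\times\mathbb R^{d-1}$, and fix $a'$ in the interior of the support of $N$. Let $\lambda$ be the saddlepoint of $N$ at $a'$, and let $x_0=\partial_1K(0,\lambda)$. The statistics of Skovgaard [19] and Barndorff-Nielsen [3] are
$$r=\operatorname{sgn}(x-x_0)\sqrt{2n\,[K^*(x,a')-K^*(x_0,a')]},\qquad q=\theta_1(x,a')\sqrt{\frac{n\det\Sigma(x,a')}{\det\Sigma_{NN}(x_0,a')}},$$
and $r^*=r+r^{-1}\log(q/r)$, extended continuously to $x=x_0$. Let $\phi$ and $\Phi$ be the standard normal density and distribution function.

**Theorem 4 (conditional tails).** If $d\le cn^{3/2}$, then
$$\sup_z\big|\mathbb P(r^*(\bar T)\le z\mid\bar N=a')-\Phi(z)\big|\le C\frac d{n^{3/2}}.\tag{1.5}$$
Moreover, whenever $|r(x)|\le c\sqrt n$,
$$\Big|\log\frac{\mathbb P(\bar T\ge x\mid\bar N=a')}{1-\Phi(r^*(x))}\Big|\le C\,(1+|r^*(x)|)\,\frac d{n^{3/2}}.\tag{1.6}$$

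Thus, in the exponential family generated by any log-concave density, the $r^*$ test of $\theta_1=0$ remains valid with $o(n^{3/2})$ nuisance parameters.

Section 7 shows that the rates $d/n$, $d/n^2$ and $d/n^{3/2}$ are attained. It also shows that without log-concavity $d^2/n$ cannot be improved. The constants are not computed here, and I do not know whether $|R_n|\le Cd/n$ persists when $d\gg n^2$.

### 1.3 Method

We do not estimate an inversion integral. Instead we differentiate the identity $\mathbb E[Y_1\mid Y_1+\dots+Y_m=s]=s/m$. Combined with a Poincaré inequality, this shows that adding one summand contracts the error in the Hessian of the log-density by a fixed factor. The error is measured in the metric of the conditional covariance. A quantitative form of Prékopa's theorem shows that this metric varies slowly.

The main external input is the recently proved Kannan–Lovász–Simonovits (KLS) conjecture. Projecting a score onto linear functions is an idea used by Johnson and Barron [12]. Lemma 3.1 uses the local proof of Prékopa's theorem [2], and is related to the stability results of Eldan and Klartag [10]. Lemma 2.1 is a Hilbert–Schmidt form of the self-concordance in [5].

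## 2. Tools

"Isotropic" means centered with identity covariance. We use Prékopa's theorem that marginals of log-concave functions are log-concave. We also use the following two theorems.

**KLS inequality** ([4, Theorem 1.1], building on work of Song and Zhang; another proof is [1, Theorem 1.1]; both are 2026 preprints). There is a universal $\kappa$ such that every log-concave $Z$ and every locally Lipschitz $g$ satisfy
$$\operatorname{Var}g(Z)\le\kappa\,\|\operatorname{Cov}Z\|\;\mathbb E|\nabla g(Z)|^2 .$$

**Slicing theorem** [16]. An isotropic log-concave density $p$ on $\mathbb R^k$ satisfies $C^{-k}\le p(0)\le\sup p\le C^k$. (The lower bound is classical.)

Let $Z$ be log-concave in $\mathbb R^d$ with $\operatorname{Cov}Z\le2I$. Standard consequences of the Poincaré inequality (see [17]) are
$$\|g-\mathbb Eg\|_p\le C\|\nabla g\|_p\quad(2\le p\le16),\qquad \mathbb Ee^{c|g-\mathbb Eg|/\operatorname{Lip}g}\le2.\tag{2.1}$$
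If $Z$ is also centered, these give
$$\big\||Z|\big\|_{16}\le C\sqrt d,\qquad \mathbb P(|Z|\ge t)\le2e^{-ct}\quad(t\ge2\sqrt d).\tag{2.2}$$
If $Z$ is isotropic, then
$$|\mathbb E[hZ]|\le\|h\|_2,\qquad \|\mathbb E[h(ZZ^\top-I)]\|_{HS}\le C\|h\|_2.\tag{2.3}$$
The second bound follows by duality from $\operatorname{Var}(Z^\top MZ)\le4\kappa\|M\|_{HS}^2$. In particular $|\tau|\le C\sqrt d$.

**Lemma 2.1.** Let $\mu$ be isotropic and log-concave. Then $\Omega$ contains the real ball $|a|\le c$. The maps $\theta$ and $\Sigma$ extend holomorphically to the complex ball $|a|\le c$, where
$$|\theta(a)|\le2|a|,\qquad\|\Sigma(a)-I\|_{HS}\le C|a|.$$

*Proof.* For complex $\theta$ with $|\theta|\le c$, (2.1) gives $\|e^{\theta\cdot Y}-1\|_2\le C|\theta|$. Put $M=e^K$. By (2.3), each of $|M-1|$, $|\nabla M|$ and $\|\nabla^2M-MI\|_{HS}$ is at most $C|\theta|$. Hence $\|\nabla^2K-I\|_{HS}\le C|\theta|$. Now apply the contraction principle to $\theta\mapsto a+\theta-\nabla K(\theta)$. ∎

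**Lemma 2.2.** Let $p=e^{-\varphi}$ be a density on $\mathbb R^d$ with covariance $\Gamma$, where $\varphi$ is convex and $C^2$ with bounded Hessian. Then $\int|\partial_up|\le Cd\,|\Gamma^{-1/2}u|$.

*Proof.* We may take $p$ isotropic and $|u|=1$. For $|a|\le c$, apply the slicing theorem to the tilt of $p$ with mean $a$. By Lemma 2.1, this gives $p(a)\ge C^{-d}$. Therefore $\varphi(\pm cu)-\min\varphi\le Cd$. By convexity,
$$\pm c\,\partial_u\varphi(y)\le\varphi(\pm cu)-\varphi(y)+y\cdot\nabla\varphi(y).$$
So $c|\partial_u\varphi|\le Cd+y\cdot\nabla\varphi$. Integrate against $p$, using $\int(y\cdot\nabla\varphi)\,p=d$. ∎

For positive definite matrices, put $\delta(A,B)=\|\log(A^{-1/2}BA^{-1/2})\|_{HS}$. This is the geodesic distance for the length element $\|A^{-1/2}\,dA\,A^{-1/2}\|_{HS}$. It satisfies $e^{-\delta}A\le B\le e^{\delta}A$.

## 3. The summands conditioned on their sum

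Until Section 5.3 we assume that $f=e^{-\psi}$ is *regular*: $\psi$ is smooth and $\alpha I\le\nabla^2\psi\le\alpha'I$ for some $\alpha,\alpha'>0$. This justifies the differentiations under integrals below. No estimate will depend on $\alpha$ or $\alpha'$.

Write $\varepsilon=\sqrt d/m$. "Small $\varepsilon$" means that $\varepsilon$ is below a universal constant, which we decrease finitely many times. Note that $1/m\le\varepsilon$ and $d\le m^2$.

Let $p_m=e^{-V_m}$ be the density of $Y_1+\dots+Y_m$, and let $H_m=\nabla^2V_m$. Let $P_{m,s}$ be the law of $(Y_1,\dots,Y_m)$ given that their sum is $s$. Write $Y_i=s/m+z_i$, where $z$ lies in $\mathcal H=\{z\in(\mathbb R^d)^m:\sum z_i=0\}$. Then
$$p_m(s)=\text{const}\cdot\int_{\mathcal H}e^{-\Psi(s,z)}dz,\qquad\Psi(s,z)=\sum_i\psi(s/m+z_i).$$
The function $\Psi-\alpha|s|^2/(2m)$ is convex, so $H_m\ge(\alpha/m)I$. Also $H_m\le\mathbb E\nabla_s^2\Psi\le(\alpha'/m)I$. Define
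$$A_m(s)=\tfrac12\mathbb E_{P_{m,s}}(Y_1-Y_2)(Y_1-Y_2)^\top,\qquad G_m(s)=m\,A_m^{1/2}H_mA_m^{1/2}.$$
By exchangeability, $\mathbb Ez_i=0$ and $\mathbb Ez_iz_j^\top=(\delta_{ij}-1/m)A_m(s)$. Our first goal is to show that $G_m$ is close to $I$.

The spectrum of $G_m(s)$ is invariant under affine changes of coordinates. To estimate it we may therefore assume *standard position*: $s=0$ and $A_m(0)=I$.

**Lemma 3.1.** For $m\ge2$ and all $s,u$,
$$(m-1)\,\|A_m^{-1/2}(\partial_uA_m)A_m^{-1/2}\|_{HS}^2\le4\kappa\;u^\top H_mu.$$

*Proof.* Work in standard position, so that $z$ is isotropic on $\mathcal H$. Let $\partial_u$ act on $s$. Put $g=\partial_u\Psi-\mathbb E\partial_u\Psi$ and $\mathcal L=\Delta_z-\nabla_z\Psi\cdot\nabla_z$. We have $u^\top H_mu=\mathbb E\partial_u^2\Psi-\mathbb Eg^2$.

For $h\in C_c^\infty(\mathcal H)$, integration by parts and Bochner's identity give
$$\mathbb E[g\,\mathcal Lh]=-\mathbb E[\nabla_z\partial_u\Psi\cdot\nabla h],\qquad \mathbb E(\mathcal Lh)^2=\mathbb E\nabla_z^2\Psi[\nabla h,\nabla h]+\mathbb E\|\nabla^2h\|_{HS}^2.$$
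Since $\Psi$ is jointly convex, it follows that
$$u^\top H_mu+\|g-\mathcal Lh\|_2^2=\mathbb E\nabla^2\Psi[(u,\nabla h),(u,\nabla h)]+\mathbb E\|\nabla^2h\|_{HS}^2\ge\mathbb E\|\nabla^2h\|_{HS}^2.$$

Let $M$ be symmetric with $\|M\|_{HS}=1$, and put $\chi(z)=\sum z_i^\top Mz_i$. Then $(m-1)\operatorname{tr}(M\partial_uA_m)=-\mathbb E[g\chi]$. The vector $\nabla\chi$ is centered, and $\mathbb E|\nabla\chi|^2=4(m-1)$. Applying KLS to the components of $\nabla h$ gives
$$-\mathbb E[\chi\,\mathcal Lh]=\mathbb E[\nabla\chi\cdot(\nabla h-\mathbb E\nabla h)]\le2\sqrt{m-1}\,\big(\kappa\,\mathbb E\|\nabla^2h\|_{HS}^2\big)^{1/2}.$$
The functions $\mathcal Lh$ are dense in the mean-zero subspace of $L^2$ (see [6]). Let $\mathcal Lh\to g$ and take the supremum over $M$. ∎

Now let $Y=Y_m$, let $\nu$ be its density under $P_{m,0}$, and put
$$U(y)=V_{m-1}(-y),\qquad B(y)=A_{m-1}(-y),\qquad D(y)=U(y)-U(0)-y\cdot\nabla U(0).$$
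The function $D$ is convex and nonnegative. Under $P_{m,s}$, the vector $Y$ has density $f(y)e^{V_m(s)-V_{m-1}(s-y)}$ and mean $s/m$. At $s=0$, differentiate the total mass twice and the mean once. This gives
$$H_m(0)=\mathbb E\nabla^2U(Y)-\operatorname{Cov}\nabla U(Y),\qquad\operatorname{Cov}(Y,\nabla U(Y))=I/m.\tag{3.1}$$
We also have
$$\operatorname{Cov}Y=(1-1/m)A_m(0),\qquad\mathbb EB(Y)=A_m(0),\tag{3.2}$$
the latter by conditioning on $Y$. Through the end of Section 4, expectations are under $P_{m,0}$.

**Lemma 3.2.** Assume standard position and small $\varepsilon$. There is a universal $C_1\ge1$ such that:

1. $\|B(0)-I\|\le C\sqrt\varepsilon$.
2. $\|B(y)^{-1}\|\le Ce^{C_1D(y)/m}$ for all $y$.
3. $\mathbb Ee^{4C_1D(Y)/m}\le2$.
4. The variable $W=\|B(Y)^{-1}\|$ satisfies $\|W\|_4\le C$ and $\|W\|_2\le1+C\sqrt\varepsilon$.

*Proof.* (1) Integrate Lemma 3.1 along a segment and use Cauchy–Schwarz:
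$$\delta(B(0),B(y))^2\le\frac Cm\,y\cdot\nabla D(y).\tag{3.3}$$
By (3.1), $\mathbb E[Y\cdot\nabla D(Y)]=d/m$. So the event $\mathcal G=\{\delta(B(0),B(Y))\le\sqrt\varepsilon\}$ has probability at least $1-C\varepsilon$.

Let $|u|=1$. By (3.2), $u^\top B(Y)u$ has mean $1$. By Jensen's inequality and (2.1), its second moment is at most $\mathbb E(u\cdot(Y_1-Y_2))^4\le C$. Hence $\mathbb E[u^\top B(Y)u;\mathcal G]=1+O(\sqrt\varepsilon)$, which proves (1).

(2) Fix $y$ and a unit vector $u$, and let $k=m-2$. Under $P_{m-1,-ty}$, the vector $\zeta=(u\cdot z_i)_{i\le m-1}$ lies in a fixed $k$-dimensional space. It is centered and log-concave. Its covariance there is $\beta(t)$ times the identity, where $\beta(t)=u^\top B(ty)u$.

Let $\pi_t$ be the density of $\zeta$. The slicing theorem gives $\log\pi_t(0)=-\frac k2\log\beta(t)+O(k)$. By Prékopa's theorem, $t\mapsto e^{-U(ty)}\pi_t(0)$ is log-concave. Comparing $t=0,\frac12,1$ gives
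$$\frac k2\log\frac{\beta(1/2)^2}{\beta(0)\beta(1)}\le U(0)+U(y)-2U(y/2)+Ck\le D(y)+Ck.$$
Convexity gives $\frac y2\cdot\nabla D(\frac y2)\le D(y)$. So (3.3) gives $|\log(\beta(1/2)/\beta(0))|\le C\sqrt{D(y)/m}$. Together with (1), we obtain $-\log\beta(1)\le C+C_1D(y)/m$.

(3) Let $\eta$ be an independent standard exponential variable. The density of $D(Y)+\eta$ at $t$ is
$$e^{-t}\int_{\{D\le t\}}e^{D}\nu.$$
The function $e^D\nu$ is a constant times an exponential tilt of $f$. So this density is log-concave, by Prékopa's theorem. Its mean is at most $1+d/m$, because $D\le y\cdot\nabla D$.

A nonnegative log-concave variable $\xi$ satisfies $\mathbb Ee^{c\xi/\mathbb E\xi}\le2$, by Borell's lemma. Since $(1+d/m)/m\le2\varepsilon$, (3) follows.

(4) The $L^4$ bound follows from (2) and (3). On $\mathcal G$ we have $W\le1+C\sqrt\varepsilon$. By Cauchy–Schwarz, $\mathbb E[W^2;\mathcal G^c]\le C\sqrt\varepsilon$. ∎

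To start the contraction we need a crude bound that does not involve $\alpha$ or $\alpha'$.

**Lemma 3.3.** For small $\varepsilon$, $\sup_s\|G_m(s)\|\le Cd^2m^2$.

*Proof.* Assume standard position and fix a unit vector $u$.

*Step 1: a gradient bound.* Fix $y$, and let $p$ be the density of one summand under $P_{m-1,-y}$. For $h>0$,
$$p(v)\,p(v+hu)\,p_{m-1}(-y)^2=\big[f(v)\,p_{m-2}(-y-hu-v)\big]\,\big[f(v+hu)\,p_{m-2}(-y-v)\big].$$
Take square roots, integrate in $v$, and use Cauchy–Schwarz:
$$e^{U(y)-\frac12U(y+hu)-\frac12U(y-hu)}\ge\int\sqrt{p(v)p(v+hu)}\,dv\ge1-\frac h2\int|\partial_up|.$$
The covariance of $p$ is at least $B(y)/2$. By Lemmas 2.2 and 3.2(2), the right side is at least $1/2$ for $h=(c/d)e^{-C_1D(y)/m}$. For this $h$,
$$D(y+hu)+D(y-hu)\le2D(y)+2.$$
Since $D$ is convex and nonnegative, it follows that
$$|\partial_uD(y)|\le\frac{D(y)+2}h\le Cdm\,e^{\lambda D(y)/2},\qquad\text{where }\lambda=\frac{4C_1}m\le1.$$

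*Step 2: integration along lines.* On any line parallel to $u$, the function $D$ is strongly convex, so it has two monotone pieces. Integration by parts and Step 1 give
$$\int D''e^{-\lambda D}=\lambda\int(D')^2e^{-\lambda D}\le Cdm\,\lambda\int|D'|e^{-\lambda D/2}\le Cdm.$$
The function $\tilde\nu=e^{\lambda D}\nu$ is log-concave. It dominates $\nu$, and its mass is at most $2$ by Lemma 3.2(3). After normalization its covariance is therefore at least $I/4$. By Lemma 2.2,
$$\mathbb E\partial_u^2U(Y)=\int(\partial_u^2D)\,e^{-\lambda D}\tilde\nu\le Cdm\int_{u^\perp}\max_t\tilde\nu(v+tu)\,dv=\frac{Cdm}2\int|\partial_u\tilde\nu|\le Cd^2m.$$
Now use (3.1). ∎

## 4. The contraction

**Proposition 4.1.** For small $\varepsilon$,
$$\sup_s\|G_m(s)-I\|_{HS}\le C\varepsilon.\tag{4.1}$$
Moreover, in standard position and for $|y|\le cm$,
$$\|B(y)-I\|_{HS}+\|m\nabla^2U(y)-I\|_{HS}\le C\,\frac{\sqrt d+|y|}m.\tag{4.2}$$

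*Proof.* *Step 1: the basic inequality.* In standard position, define
$$\xi(y)=\nabla U(y)-\mathbb E\nabla U(Y)-\frac y{m-1},\qquad F=\nabla\xi=\nabla^2U-\frac I{m-1},\qquad\bar F=\mathbb EF(Y).$$
By (3.1) and (3.2), $\xi(Y)$ is centered and uncorrelated with $Y$. Hence $\operatorname{Cov}\nabla U=\frac I{m(m-1)}+\operatorname{Cov}\xi$. So (3.1) becomes
$$G_m(0)-I=m\bar F-m\operatorname{Cov}\xi.\tag{4.3}$$

For a vector $u$, apply KLS to $u\cdot\xi(y)-(\bar Fu)\cdot y$, whose two terms are uncorrelated. After dividing by $1-1/m$, we obtain
$$\operatorname{Var}(u\cdot\xi)+|\bar Fu|^2\le\kappa\big(\mathbb E|Fu|^2-|\bar Fu|^2\big).$$
Put $\rho=\sqrt{\kappa/(1+\kappa)}<1$. Then
$$|\bar Fu|^2\le\rho^2\,\mathbb E|Fu|^2,\qquad\operatorname{Var}(u\cdot\xi)\le\kappa\,\mathbb E|Fu|^2.\tag{4.4}$$
Also, by the definition of $G_{m-1}$,
$$(m-1)F(y)=B(y)^{-1/2}G_{m-1}(-y)B(y)^{-1/2}-I.\tag{4.5}$$
Fix $\rho_1\in(\rho,1)$.

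*Step 2: the operator norm.* Let $\Lambda_m=\sup_s\|G_m(s)\|$. By (4.3), $0\le G_m(0)\le I+m\bar F$. By (4.4), (4.5) and Lemma 3.2(4), for small $\varepsilon$,
$$\Lambda_m\le1+\frac{\rho m}{m-1}\big((1+C\sqrt\varepsilon)\Lambda_{m-1}+1\big)\le3+\rho_1\Lambda_{m-1}.$$
Iterate from $\lceil m/2\rceil$ to $m$, starting with Lemma 3.3. This gives $\Lambda_m\le C+Cm^6\rho_1^{m/2}\le C$.

*Step 3: slow variation of the metric.* Lemma 3.1 and the bound $\Lambda_{m-1}\le C$ give, at every point,
$$\|B^{-1/2}(\partial_uB)B^{-1/2}\|_{HS}\le\frac Cm|B^{-1/2}u|.$$
Integrate along the segment from $0$ to $y$, for as long as $\delta(B(0),B)\le1$. By Lemma 3.2(1), $B$ is comparable to $I$ on this part of the segment. If $|y|\le cm$, the distance therefore never reaches $1$, and
$$\|B(y)-B(0)\|_{HS}\le C|y|/m.$$

By (2.2), $\mathbb P(|Y|>cm)\le2e^{-cm}$. By Jensen's inequality and (2.2), $\|B(Y)\|_{HS}\le\operatorname{tr}B(Y)$ has $L^8$ norm at most $Cd$. Hence $\|B(Y)-B(0)\|_{HS}$ has $L^4$ norm at most $C\varepsilon$.

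Since $\mathbb EB(Y)=I$, we get $\|B(0)-I\|_{HS}\le C\varepsilon$. This proves the bound on $B$ in (4.2). Together with $\|W\|_4\le C$, it also gives
$$\big(\mathbb E\|B(Y)^{-1}-I\|_{HS}^2\big)^{1/2}\le C\varepsilon.\tag{4.6}$$

*Step 4: the Hilbert–Schmidt norm.* Put $\mathcal E_m=\sup_s\|G_m(s)-I\|_{HS}$ and $\mathcal F=(\mathbb E\|F\|_{HS}^2)^{1/2}$. Rewrite (4.5) as
$$(m-1)F=B^{-1/2}(G_{m-1}-I)B^{-1/2}+(B^{-1}-I).\tag{4.7}$$
By Lemma 3.2(4) and (4.6), $(m-1)\mathcal F\le(1+C\sqrt\varepsilon)\mathcal E_{m-1}+C\varepsilon$.

Summing (4.4) over an orthonormal basis gives $\|\bar F\|_{HS}\le\rho\mathcal F$ and $\operatorname{tr}\operatorname{Cov}\xi\le\kappa\mathcal F^2$. By (4.4), (4.5) and Step 2, $\|\operatorname{Cov}\xi\|\le C/m^2$. Therefore $\|\operatorname{Cov}\xi\|_{HS}\le C\mathcal F/m$. Now (4.3) gives $\|G_m(0)-I\|_{HS}\le(\rho m+C)\mathcal F$, and so
$$\mathcal E_m\le\rho_1\mathcal E_{m-1}+C\sqrt d/m.$$
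Iterate from $\lceil m/2\rceil$, where Step 2 gives the bound $C\sqrt d$. This proves (4.1). The remaining part of (4.2) follows from (4.7), from (4.1) at level $m-1$, and from the bound on $B$. ∎

## 5. Proof of Theorems 1 and 2

Exponential tilting does not change the law of the summands given their sum. It multiplies $f_n$ and $\hat f_n$ by the same log-affine factor. The bounds (1.1)–(1.3) are also affine invariant. We may therefore assume that **$\mu$ is isotropic and $a=0$**.

In this section, expectations and norms are under $\mu$. We have
$$R_m(0)=\log\big[(2\pi m)^{d/2}p_m(0)\big],\qquad w=\frac\nu f=\frac{e^{-U}}{\mathbb Ee^{-U}}.$$

**Lemma 5.1.** Fix $L\ge1$; constants in this lemma may depend on $L$. Let $\varphi$ be convex and $C^1$, with $|\nabla\varphi(y)|\le L(\sqrt d+|y|)/m$ for $|y|\le m/L$. For small $\varepsilon$, there is a convex function $\tilde\varphi$ that satisfies the same gradient bound almost everywhere in $\mathbb R^d$ and equals $\varphi$ on a ball $\mathbb B=\{|y|\le c_1m\}$, with $c_1\le1/L$. Moreover, $g=\tilde\varphi-\mathbb E\tilde\varphi$ satisfies
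$$\|g\|_2\le C\varepsilon,\qquad\log\mathbb Ee^{-\varphi}=-\mathbb E\tilde\varphi+O(\varepsilon^2),\qquad\Big\|\frac{e^{-\varphi}}{\mathbb Ee^{-\varphi}}-1+g\Big\|_2\le C\varepsilon^2.$$

*Proof.* Let $\tilde\varphi\le\varphi$ be the supremum of the tangent planes of $\varphi$ at points of $\mathbb B$. Its Lipschitz constant is at most $L(\varepsilon+c_1)$, which gives the gradient bound outside $\mathbb B$.

For small $c_1$ and $\varepsilon$, (2.1) gives $\|g\|_8\le C\varepsilon$ and $\mathbb Ee^{4|g|}\le2$. Thus $\|e^{-g}-1+g\|_2\le\|g^2e^{|g|}\|_2\le C\varepsilon^2$.

The function $e^{\mathbb E\tilde\varphi-\varphi}$ equals $e^{-g}$ on $\mathbb B$ and lies in $[0,e^{-g}]$ elsewhere. Since $\mu(\mathbb B^c)\le2e^{-cm}$, we get $\|e^{\mathbb E\tilde\varphi-\varphi}-1+g\|_2\le C\varepsilon^2$. The assertions follow. ∎

### 5.1 The conditional covariance is close to the identity

Write $A_m=A_m(0)$ and $b=\nabla U(0)$. We claim that, for small $\varepsilon$,
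$$\|A_m-I\|_{HS}\le C\varepsilon,\qquad|b|\le C\varepsilon,\qquad\|w-1\|_2\le C\varepsilon.\tag{5.1}$$

First suppose that $\frac12I\le A_m\le2I$. By (4.2), $|\nabla D(y)|\le C|y|/m$ for $|y|\le cm$. Apply Lemma 5.1 to $D$ and use (2.3). The log-concave probability measure proportional to $e^{-D}\mu$ then has mean $O(\varepsilon)$ and covariance $I+O(\varepsilon)$.

The tilt of this measure by $e^{-b\cdot y}$ is $\nu$, which has mean zero. Lemma 2.1 and uniqueness of the saddlepoint give $|b|\le C\varepsilon$. Lemma 5.1 now applies to $U$, and gives $\|w-1\|_2\le C\varepsilon$. By (2.3) and (3.2), $\|A_m-I\|_{HS}\le C\varepsilon$. So (5.1) holds.

By (4.2) at $y=0$, we then also have $\frac12I\le A_{m-1}\le2I$. We can therefore argue by *downward* induction on $m$.

To start the induction, fix $\mu$ and let $m\to\infty$. The classical local limit theorem for bounded densities shows that $w(y)=p_{m-1}(-y)/p_m(0)$ is uniformly bounded and tends to $1$ pointwise. Hence $A_m\to I$, and (5.1) follows. The same theorem gives $R_m(0)\to0$.

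Combining (4.1) and (5.1) gives $\|nH_n(0)-I\|_{HS}\le C\sqrt d/n$. Since $f_n(a)=n^dp_n(na)$, this is (1.2).

### 5.2 The expansions

Let $\tilde U$, $\mathbb B$ and $g=\tilde U-\mathbb E\tilde U$ be given by Lemma 5.1, with $\mathbb B$ inside the region where (4.2) applies. Put
$$h(y)=\tilde U(y)-U(0)-b\cdot y-\frac{|y|^2}{2m}.$$
By (4.2) and (5.1),
$$\|\nabla^2h(y)\|_{HS}\le C\frac{\sqrt d+|y|}{m^2}\ \text{ on }\mathbb B,\qquad|\nabla h(y)|\le C\frac{|y|(\sqrt d+|y|)}{m^2}\ \text{ a.e. in }\mathbb R^d.\tag{5.2}$$
On $\mathbb B$ the second bound follows by integrating the first. Outside $\mathbb B$ it follows from $|\nabla h|\le C|y|/m$ and $|y|\ge c_1m$. By KLS, $\|h-\mathbb Eh\|_2\le C\varepsilon^2$.

*The conditional law.* Lemma 5.1 now gives
$$\Big\|w-1+b\cdot y+\frac{|y|^2-d}{2m}\Big\|_2\le C\varepsilon^2.$$
Multiply the function inside the norm by $y$ and integrate. Since $\mathbb E[Yw]=0$, (2.3) gives
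$$\Big|b+\frac\tau{2m}\Big|\le C\varepsilon^2.\tag{5.3}$$
Substituting back, with $m=n$, completes the proof of (1.3).

*The gradient of $R_n$.* We have
$$R_n(a)=-V_n(na)+nK^*(a)+\tfrac12\log\det\Sigma(a)+\text{const}.$$
So $\nabla R_n(0)=-n\nabla V_n(0)+\tau/2$. Use (5.3) with $m=n+1$, for which $b=-\nabla V_n(0)$. This gives
$$|\nabla R_n(0)|\le\frac{|\tau|}{2(n+1)}+C\frac dn\le C\frac dn.$$

*The value of $R_n$.* We first show that $|\mathbb Eh|\le C\varepsilon^2$. Let $\mathbb E'$ denote expectation under $\mu$ conditioned on $\mathbb B$. This measure is log-concave. Since $\mu(\mathbb B)\ge\frac12$, we have $\mathbb E'YY^\top\le2I$ and
$$|\mathbb E'h-\mathbb Eh|\le\sqrt2\,\|h-\mathbb Eh\|_2\le C\varepsilon^2.$$
For $0\le t\le1$, Cauchy–Schwarz, KLS and (5.2) give
$$\big|\mathbb E'[Y\cdot\nabla h(tY)]\big|\le|\mathbb E'Y|\,|\mathbb E'\nabla h(tY)|+\sqrt{2d}\,\big(2\kappa\,\mathbb E'\|\nabla^2h(tY)\|_{HS}^2\big)^{1/2}\le C\frac d{m^2}.$$
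Integrating over $t$ gives $|\mathbb E'h|\le C\varepsilon^2$, and hence $|\mathbb Eh|\le C\varepsilon^2$.

By Lemma 5.1,
$$\log\frac{p_m(0)}{p_{m-1}(0)}=U(0)+\log\mathbb Ee^{-U}=-\frac d{2m}+O\Big(\frac d{m^2}\Big).$$
The leading term cancels against $\frac d2\log\frac m{m-1}$, so $|R_m(0)-R_{m-1}(0)|\le Cd/m^2$. Sum over $m>n$ and use $R_m(0)\to0$. This gives $|R_n(0)|\le Cd/n$.

### 5.3 Removing regularity

Let $f$ be any isotropic log-concave density. Convolve it with $N(0,I/k)$, multiply by $e^{-|y|^2/(2k)}$, and normalize. The resulting densities are regular. They converge to $f$ almost everywhere as $k\to\infty$, and they have a common exponentially decaying majorant.

It follows that their $j$-fold convolutions converge uniformly for each $j\ge2$. Their cumulant generating functions converge on a complex neighbourhood of $0$. So $\theta(a)$, $\Sigma(a)$ and $K^*(a)$ converge near $a=0$, together with their derivatives.

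The bound on $|R_n(0)|$ therefore passes to the limit. So does (1.3), by Fatou's lemma.

For $n\ge4$, the function $f_n$ is $C^2$. Indeed, $\partial_i\partial_jp_n=\partial_if*\partial_jf*p_{n-2}$, where the $\partial_if$ are finite measures and $p_{n-2}$ is bounded and continuous. The gradient and Hessian bounds pass to the limit near $0$ in the sense of distributions. They hold at $0$ by continuity. This proves Theorem 1 and (1.3).

Finally, $\mathbb E[\bar X\mid\bar Y=a]=\mathbb E_a[Xw(Y)]$, by exchangeability and because tilting does not change $\mathbb E[X\mid Y]$. The function $w-1+Q_a/(2n)$ has mean zero under $\mu_a$. So (1.4) follows from (1.3) by Cauchy–Schwarz. ∎

*Proof of Corollary 3.* Integrating (1.1) gives the first assertion. It also shows that the law of $\bar Y$ given $\bar Y\in S$ has density $1+O(d/n)$ with respect to $\hat\pi$. Integrate $M_n-\bar M$, and the error in (1.4), against this law. ∎

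## 6. Proof of Theorem 4

Tilt $\mu$ by $(0,\lambda)$. Then center, whiten $N$, and replace $T$ by its standardized residual after linear regression on $N$. These operations preserve the conditional problem and the statistics $r$ and $q$. So we may assume that $\mu$ is isotropic, $a'=0$ and $x_0=0$.

Put $\eta=d/n^{3/2}$. Since $\eta\le c$, the ratio $\sqrt d/n$ is small and $n$ is large.

*Step 1: a change of variable.* By Lemma 2.1, $J(x)=K^*(xe_1)$ is holomorphic for $|x|\le c$. It satisfies $J(0)=J'(0)=0$, $J'=\theta_1$ and $J''=(\Sigma^{-1})_{11}=1+O(|x|)$. Hence
$$\omega=r/\sqrt n=x\sqrt{2J(x)/x^2}=x+O(|x|^2)$$
has a holomorphic inverse on a disc of universal radius. On that disc,
$$\log\frac qr=\log\frac{J'(x)}\omega+\frac12\log\det\Sigma(xe_1)=O(\sqrt d\,|\omega|),$$
because $|\log\det\Sigma|\le C\sqrt d\,\|\Sigma-I\|_{HS}$.

Put $\ell(\omega)=\omega^{-1}\log(q/r)$. For a universal $c_2$, Cauchy's estimates give
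$$|\ell|+|\ell'|+|\ell''|\le C\sqrt d\qquad(|\omega|\le c_2).$$
On the real interval $|\omega|\le c_2$, the variable $z=r^*=\sqrt n\,\omega+\ell/\sqrt n$ satisfies $\frac12\sqrt n\le dz/d\omega\le2\sqrt n$. Its range contains $[-\frac12c_2\sqrt n,\frac12c_2\sqrt n]$.

*Step 2: the density of $r^*$.* The conditional density of $\bar T$ is proportional to $f_n(xe_1)$, and $dx/d\omega=\omega/J'$. So the density of $\omega$ is proportional to $\exp(-n\omega^2/2-\omega\ell+R_n)$. On the interval above, the density of $z$ is therefore proportional to $\phi(z)e^{E(z)}$, where
$$E=\frac{\ell^2}{2n}+R_n(xe_1)-\log\Big(1+\frac{\ell'}n\Big)+\text{const}.\tag{6.1}$$
Choose the constant so that $E$ vanishes at $z=0$. By (1.1) and Step 1, $|dE/d\omega|\le Cd/n$. Thus $|dE/dz|\le C\eta$. Extend $E$ to a $C\eta$-Lipschitz function on $\mathbb R$.

*Step 3: the remaining mass.* The function $v(x)=-\log f_n(xe_1)$ is convex. By Theorem 1 and Lemma 2.1, $|v'(0)|\le C\sqrt d$, and $n/4\le v''\le4n$ for $|x|\le c$.

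It follows that $v(x)-v(0)\ge cn|x|$ outside the interval $|\omega|\le c_2$. On the other hand, $v(x)-v(0)\le C$ for $|x|\le1/n$. So the conditional probability of the complement of that interval is at most $Ce^{-cn}$.

*Step 4: conclusion.* Let $\Gamma(z)=\int_z^\infty\phi\,e^E$. By Steps 2 and 3, uniformly in $z$,
$$\mathbb P(r^*(\bar T)>z\mid\bar N=0)=\frac{\Gamma(z)}{\Gamma(-\infty)}+O(e^{-cn}).\tag{6.2}$$
The same formula holds for $\mathbb P(\bar T\ge x\mid\bar N=0)$, with $z=r^*(x)$, when $|\omega(x)|\le c_2$.

Since $|E(z)|\le C\eta|z|$, we have $\int\phi\,|e^E-1|\le C\eta$. This proves (1.5).

Let $\zeta$ be standard normal. Given $\zeta\ge z$, the variable $|\zeta|$ is stochastically dominated by $|z|+|\zeta'|$, with $\zeta'$ standard normal. This gives an upper bound on $\Gamma(z)$, and Jensen's inequality gives the matching lower bound:
$$\Gamma(z)=(1-\Phi(z))\,e^{O(\eta(1+|z|))}.$$
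If $|r|\le c_3\sqrt n$, then $|z|\le2c_3\sqrt n$ once $\sqrt d/n$ is small. For small $c_3$, the error term in (6.2) is then at most $Ce^{-cn/2}\Gamma(z)$. Since $n$ is large and $\eta\ge n^{-3/2}$, this proves (1.6). ∎

## 7. Optimality

**The density.** Let $Y$ have independent standard exponential coordinates. For every $a\in\Omega$, Stirling's formula gives
$$R_n(a)=d\log\frac{\sqrt{2\pi n}\,n^ne^{-n}}{n!}\le-\frac d{12n+1}.$$
In this example the left side of (1.2) equals $\sqrt d/n$.

**Conditional expectations.** Let $\mu=N(0,I)$ and $a=0$. The conditional law of $Y_1$ is $N(0,(1-1/n)I)$. The function $-Q_0/(2n)$ is the projection of $w$ onto the Hermite polynomials of degree two. Hence
$$\|w-1\|_2^2=(1-n^{-2})^{-d/2}-1\ge\frac d{2n^2},$$
$$\Big\|w-1+\frac{Q_0}{2n}\Big\|_2^2=(1-n^{-2})^{-d/2}-1-\frac d{2n^2}\ge\frac{d^2}{8n^4}.$$
So both bounds in (1.3) are sharp. Taking $X=w(Y)-1+Q_0/(2n)$ shows that (1.4) is sharp.

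**Conditional tails.** Take independent centered standard exponential coordinates. Let $T$ be the component along the unit vector $u$ with $u_1=2^{-1/2}$ and $u_j=(2(d-1))^{-1/2}$ for $j\ge2$. Condition the orthogonal component of $\bar Y$ to be zero. Then $R_n$ is constant, and
$$J(x)=\sum_j\big[u_jx-\log(1+u_jx)\big],\qquad\tfrac12\log\det\Sigma=\sum_j\log(1+u_jx).$$
Put $L=\sum u_j\ge\sqrt{d/2}$ and $\gamma=\sum u_j^3\ge2^{-3/2}$. On a universal complex disc, $x=\omega+\gamma\omega^2/3+O(|\omega|^3)$ and $\ell=Lx/\omega+O(1)$. By Cauchy's estimates,
$$\ell\ell'=L^2\big(\gamma/3+O(|\omega|)\big)+O(L).$$
For $C\le d\le cn^{3/2}$, formula (6.1) therefore gives $E'(z)\ge c\eta$ on $|z|\le c\sqrt n$. By (6.2),
$$\mathbb P(r^*(\bar T)>0\mid\bar N=0)\ge\frac12+c\,\frac d{n^{3/2}}.$$
So (1.5) is sharp.

**The role of log-concavity.** Let $Y=\sqrt\xi\,\zeta$, where $\xi$ is standard exponential and $\zeta\sim N(0,I)$ is independent of $\xi$. This law is isotropic, and $K(\theta)=-\log(1-|\theta|^2/2)$. For even $d<2n$,
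$$R_n(0)=\log\frac{n^{d/2}\,(n-1-d/2)!}{(n-1)!}=-\sum_{j=1}^{d/2}\log\Big(1-\frac jn\Big)\ge\frac{d^2}{8n}.$$
Dimension-free exponential moment bounds alone therefore cannot give Theorem 1.
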